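\documentclass[aps,physrev,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{result}{Result}

\begin{document}

\title{Critical Lifetime for Cosmic Censorship in the Vaidya-Reissner-Nordstr\"om White Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine when the complete evaporation of a charged white hole ends in a naked singularity. The mass and charge profiles are arbitrary, subject to $|q|\le m$ and to the null energy condition outside the apparent horizon. Each profile has a critical lifetime $T_*\in(0,\infty]$. Faster evaporation leaves a globally hyperbolic exterior, while slower evaporation lets light from past null infinity reach a curvature singularity. We obtain exact variational formulas for $T_*$ and for the final radius of the past horizon, and show that adding charge never raises $T_*$. In time reverse, this closes the gap between the known necessary and sufficient conditions for a globally naked singularity in Vaidya collapse of finite duration. For asymptotically linear profiles, the final radius vanishes at $T_*$ either as a power or with an essential singularity, and we compute the exponents. If the hole may become overcharged, the energy condition still bounds the final mean luminosity at a naked endpoint by the sharp constant $1/8$.
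\end{abstract}

\maketitle

\section*{Introduction}

A white hole can lose all of its mass by emitting ordinary radiation of positive energy. It therefore offers a setting in which the end of evaporation can be studied with exact classical solutions. Its past singularity is visible by construction. The question for cosmic censorship is whether evaporation produces a further singularity, one that lies to the future of some exterior events and to the past of others.

Zhang \cite{Zhang} modelled an evaporating charged white hole by the Vaidya-Reissner-Nordstr\"om metric, and argued that a monotone loss of mass and charge preserves both the energy conditions and cosmic censorship. Monotonicity is not enough for either conclusion, as special cases already show \cite{SI,HWE}. Sharp censorship thresholds are known for linear mass and charge functions \cite{HWE,GMKB}. For a general neutral mass function, the best conditions of which we are aware are those of Wheeler \cite{Wheeler}, whose necessary and sufficient conditions differ by a factor of four.

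This paper finds the exact threshold for general mass and charge functions, including extremal ones. The key observation is that the energy condition makes the equation for ingoing light rays concave in the instantaneous tortoise coordinate. This gives a variational formula for the radius $R$ of the past horizon at the last moment of evaporation, and hence for the critical lifetime $T_*$ (Result~\ref{res:main}). We then find how $R$ vanishes as the lifetime approaches $T_*$ (Result~\ref{res:scaling}), and prove a sharp luminosity bound that holds for any charge (Result~\ref{res:eighth}).

Section I recalls the neutral white hole and what is known about it. Section II adds charge and describes the global structure. Section III derives the critical lifetime, Section IV studies the horizon near the threshold, and Section V treats the overcharged endpoint. We set $G=c=1$.

\section{Vaidya white hole}

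The outgoing Vaidya metric \cite{Vaidya} is
\begin{equation}
ds^2=-F\,du^2-2\,du\,dr+r^2d\Omega^2, \label{metric}
\end{equation}
with $F=1-2m/r$. Let the mass equal $M$ for $u\le -T$ and vanish for $u\ge0$. We call $T$ the \emph{lifetime}. We regard $m$ as a function of the remaining fraction of the lifetime,
\[
\tau=-u/T\in[0,1],
\]
and call this function the \emph{profile}. A prime denotes $d/d\tau$, so mass loss means $m'\ge0$. Ingoing radial null geodesics, which we call \emph{rays}, obey
\begin{equation}
r'=\frac T2\,F(\tau,r). \label{ray}
\end{equation}

We say that the endpoint is \emph{exposed} if some ray from past null infinity $\mathcal I^-$ has $r\to0$ as $\tau\to0$, and \emph{censored} otherwise. Every future-directed causal curve satisfies $2\,dr\ge-F\,du$, so allowing other causal curves would not change the definition. Under time reversal, an exposed endpoint is a globally naked singularity formed in collapse.

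For $m=M\tau$ the endpoint is exposed exactly when $T\ge16M$ \cite{HWE,Kuroda}. For a general profile put
\begin{equation}
S=\sup_{0<\tau\le1} m(\tau)/\tau .
\end{equation}
In our language, Wheeler \cite{Wheeler} proved exposure for $T\ge16S$ and censorship for $T<4S$. He also observed that neither constant can be improved, so that a complete characterization must have a different form. Null singularities at the end of neutral evaporation were studied in Refs.~\cite{FT,CN}. In particular, Coudray and Nicolas \cite{CN} showed that the past horizon outlives the radiation if $T<4M$.

An analogy guided the present work. With $d\tau/d\sigma=r$, the neutral Eq.~\eqref{ray} becomes
\[
\tau_{\sigma\sigma}-\tfrac12T\tau_\sigma+Tm(\tau)=0,
\]
which is the equation of a reaction-diffusion front. The minimal speed of such a front has a minimax formula, due to Hadeler and Rothe \cite{HR}, and an integral variational formula, due to Benguria and Depassier \cite{BD}. Transferred to Eq.~\eqref{ray}, the latter rests on the concavity of $F$ in $r$. With charge, this concavity fails near the apparent horizon once $q^2>8m^2/9$, and we shall need a different functional.

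\section{Vaidya-Reissner-Nordstr\"om white hole}

\subsection{Basic structure and energy condition}

The charged solution \cite{BV} is Eq.~\eqref{metric} with
\begin{equation}
F=1-\frac{2m}{r}+\frac{q^2}{r^2}=\frac{(r-r_+)(r-r_-)}{r^2},\qquad r_\pm=m\pm\sqrt{m^2-q^2}.
\end{equation}
It is Reissner-Nordstr\"om for $u\le-T$ and flat for $u\ge0$. Equation \eqref{ray} and the definitions above are unchanged. The source is a radial Maxwell field together with null dust $\Psi\nabla_au\nabla_bu$, where
\begin{equation}
\Psi=\frac{N}{8\pi Tr^3},\qquad N=-r^2\partial_\tau F=2(m'r-qq').
\end{equation}
The Maxwell stress tensor satisfies the dominant energy condition and vanishes on radial null vectors. The null, weak and dominant energy conditions are therefore all equivalent to $N\ge0$.

Whenever $|q|$ is decreasing in time, $qq'>0$ and $N<0$ at small $r$. Thus monotone loss of mass and charge does not give the energy conditions everywhere \cite{SI}. Ori showed that the offending region should be replaced by one in which the dust turns around \cite{Ori}; see Ref.~\cite{Bick} for recent constructions. Our conclusions concern only the exterior, and hold for any such replacement that leaves the exterior intact.

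We call a profile \emph{admissible} if $m$ and $q$ are continuous on $[0,1]$ and piecewise $C^1$ on $(0,1]$, with $m(0)=0$, $m>0$ on $(0,1]$, and
\begin{equation}
|q|\le m,\qquad m'\ge0,\qquad r_+m'\ge qq'. \label{adm}
\end{equation}
The last two inequalities say exactly that $N\ge0$ for all $r\ge r_+$. We also require the apparent horizon to begin shrinking at $u=-T$, that is, $r_+(\tau)<r_+(1)$ for $\tau<1$. For example, any increasing $m$ with $q=\eta m$ and $0\le\eta\le1$ is admissible. Profiles are assumed admissible until Section V.

For $r>r_+$ we have $r>m\ge q^2/m$, and hence
\begin{equation}
0<F\le1,\qquad 0\le\partial_rF\le 2m/r^2. \label{Fbounds}
\end{equation}
The central quantity of this paper is
\begin{equation}
\Gamma(\tau,r)\equiv-\frac{\partial_\tau F}{F}
=\frac{2m'}{r-r_-}+\frac{N(\tau,r_+)}{(r-r_+)(r-r_-)} . \label{Gamma}
\end{equation}
Both numerators are nonnegative by Eq.~\eqref{adm}. So $\Gamma$ is \emph{nonnegative and nonincreasing in $r$} for $r>r_+$.

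The function $r_+(\tau)$ is nondecreasing. Where $|q|<m$, we have $r_+'=N(\tau,r_+)/(r_+-r_-)\ge0$. Where $|q|=m$, we have $r_+(\tilde\tau)\ge m(\tilde\tau)\ge m(\tau)=r_+(\tau)$ for all $\tilde\tau>\tau$. Thus $r_+$ is continuous with nonnegative right Dini derivatives, which proves the claim.

\subsection{Past horizon and double-null form}

Consider a ray with $r(1)\ge r_+(1)$. Put $\Delta=r-r_+$ and $\chi=T(r-r_-)/(2r^2)$, so that $r'=\chi\Delta$. Variation of constants gives
\[
\Delta(\tau)=e^{-\int_\tau^1\chi}\,\Delta(1)+\int_\tau^1e^{-\int_\tau^\sigma \chi}\,dr_+(\sigma)>0\qquad(\tau<1).
\]
The ray therefore exists on all of $(0,1]$ and lies outside $r_+$ on $(0,1)$. It increases with $\tau$ and has a limit $r(0)\ge0$.

The rays with $r(1)>r_+(1)$ are those that come from $\mathcal I^-$. Continued through the flat region, they sweep out the \emph{exterior}. The ray $h_T$ with $h_T(1)=r_+(1)$ is the past event horizon. Its final radius is
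\begin{equation}
R(T)=h_T(0).
\end{equation}

Label the rays by a coordinate $v$ that increases outward. Substituting $r=r(u,v)$ in Eq.~\eqref{metric} gives the standard double-null form \cite{WL,CS},
\begin{equation}
ds^2=-2f\,du\,dv+r^2d\Omega^2,\qquad f=\partial_vr,\qquad \partial_u\ln f=-\tfrac12\partial_rF . \label{dn}
\end{equation}
Along each ray, $(\ln (F/f))'=-\Gamma$. The choice $f=F$ made in Ref.~\cite{Zhang} is thus possible only where there is no flux. The missing factor $\exp(-\int\Gamma\,d\tau)$ will be the weight in our variational formula.

\subsection{Global structure}

The Kretschmann scalar is $\mathcal K=8m^2(6-12z+7z^2)/r^6$, where $z=q^2/(mr)$. For $r\ge r_+$ we have $0\le z\le1$, so
\begin{equation}
\frac{48}{7}\frac{m^2}{r^6}\le\mathcal K\le48\frac{m^2}{r^6}\le\frac{48}{r^4}. \label{K}
\end{equation}

Suppose first that $R>0$. Then $r>R$ in the exterior for $u\le0$, so the endpoint is censored and $\mathcal K\le48/R^4$. Equation \eqref{ray} is regular up to $\tau=0$ for $r\ge R$, and we may choose $v=u+2r$ in the flat region. The exterior is then the set $\{v>2R,\ v\ge u\}$, with a regular centre at $v=u$. Both $u$ and $v$ are nondecreasing along causal curves, and $u+v$ is a time function. Every causal diamond lies in a compact subset of the exterior, which is therefore globally hyperbolic.

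Suppose instead that the endpoint is exposed. Rays do not cross, so every ray between an exposed ray and the horizon is also exposed. The affine parameter along a ray is $\int f\,du$, and $f$ is nonincreasing in $u$ by Eqs.~\eqref{Fbounds} and \eqref{dn}. Exposed rays thus end at finite affine parameter. For two of them, $r_1<r_2$, we have
\[
\big(\ln(r_2-r_1)\big)'\le Tm/r_1^2,\qquad \ln(r_2-r_1)\to-\infty\quad(\tau\to0).
\]
Hence $m/r_1^2$ is unbounded, and so is $\mathcal K$ along $r_1$. The curvature is therefore unbounded on every exposed ray except possibly the outermost. For $q=0$ this is due to Wheeler \cite{Wheeler}.

Finally, let $p$ lie on an exposed ray. Take a ray further out with $r(0)>0$, for instance one with $r(1)>\max\{T/2,\,r_+(1)\}$, and let $p'$ be the point where it meets the regular centre. From any point of the exposed ray, an outgoing light signal reaches the second ray and can follow it to $p'$. So $J^+(p)\cap J^-(p')$ contains a curve that runs into the singularity, and the exterior is not globally hyperbolic.

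\section{Vaidya-Reissner-Nordstr\"om white hole evaporation}

\subsection{Final radius of the horizon}

A \emph{trial curve} is a continuous nondecreasing function $\rho$ on $[0,1]$, piecewise $C^1$ on $(0,1)$, with $\rho>r_+$ on $[0,1)$ and $\rho(1)=r_+(1)$. In particular $\rho(0)>0$. Define
\begin{equation}
\begin{gathered}
W(\tau)=\exp\Big(-\int_0^\tau\Gamma(\sigma,\rho(\sigma))\,d\sigma\Big),\\
A[\rho]=\rho(0)+\int_0^1\frac{W\rho'}{F(\tau,\rho)}\,d\tau,\qquad
B[\rho]=\frac12\int_0^1W\,d\tau .
\end{gathered} \label{AB}
\end{equation}
None of these quantities depends on $T$. The integral defining $W$ converges at $\sigma=0$. Indeed, $\rho^2F\to\rho(0)^2>0$ there, and $0\le N(\sigma,\rho)\le(2mr_+(1)-q^2)'$, whose integral is finite. Thus $0<W\le1$ on $[0,1)$ and $W(0)=1$.

Let $r$ be any ray from $\mathcal I^-$. We measure its distance from the trial curve in the instantaneous tortoise coordinate,
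\begin{equation}
D(\tau)=\int_{\rho(\tau)}^{r(\tau)}\frac{d\tilde r}{F(\tau,\tilde r)},\qquad 0<\tau<1 .
\end{equation}
Differentiating and using Eq.~\eqref{ray}, we find
\begin{equation}
D'=\frac T2-\frac{\rho'}{F(\tau,\rho)}+\int_\rho^r\frac{\Gamma(\tau,\tilde r)}{F(\tau,\tilde r)}\,d\tilde r .
\end{equation}
Since $\Gamma$ is nonincreasing in $\tilde r$, the last integral is at most $\Gamma(\tau,\rho)D$. This holds both for $r\ge\rho$ and for $r<\rho$. Therefore
\begin{equation}
(WD)'\le W\Big(\frac T2-\frac{\rho'}{F(\tau,\rho)}\Big). \label{key}
\end{equation}

We now examine the two ends of the interval. Near $\tau=1$ we have $D>0$, because $r(1)>\rho(1)$. At the other end,
\[
\limsup_{\tau\to0}D\le r(0)-\rho(0).
\]
If $r(0)>0$, this holds because $F\to1$ uniformly on the range of integration. If $r(0)=0$, then $r<\rho$ for small $\tau$, and $F\le1$ gives $D\le r-\rho$. Integrating Eq.~\eqref{key} over $(0,1)$, we obtain
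\[
r(0)\ge A[\rho]-TB[\rho].
\]

Now let $r(1)$ decrease to $r_+(1)$. For each fixed $\tau>0$ we have $r(0)\le r(\tau)\to h_T(\tau)$. Letting $\tau\to0$ then gives $R\ge A-TB$ for every trial curve. If $R>0$, the horizon is itself a trial curve. It has $\rho'/F=T/2$, so it gives equality. We conclude that
\begin{equation}
R(T)=\max\Big\{0,\ \sup_\rho\big(A[\rho]-TB[\rho]\big)\Big\}. \label{R}
\end{equation}
As a supremum of nonincreasing affine functions, $R$ is convex and nonincreasing. It is positive exactly when $T$ is less than
\begin{equation}
T_*=\sup_\rho\frac{A[\rho]}{B[\rho]}\in(0,\infty]. \label{Tsup}
\end{equation}

\subsection{Critical lifetime}

Each trial curve bounds $T_*$ from below. For upper bounds we use \emph{barriers}. A barrier is a continuous function $\beta$ on $[0,1]$, piecewise $C^1$ on $(0,1]$, with $\beta(0)=0$ and $\beta>r_+$ on $(0,1)$.

Suppose that $2\beta'\le TF(\tau,\beta)$. A ray that lies above $\beta$ at some $\tau$ then stays above it at all larger $\tau$, by the comparison theorem for Eq.~\eqref{ray}. Since $h_T(1)\le\beta(1)$, it follows that $h_T\le\beta$. Hence $R(T)=0$ and $T\ge T_*$. If in addition $\beta(1)>r_+(1)$, the same argument shows that the ray with $r(1)=\beta(1)$ is exposed.

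When $T_*$ is finite, $R(T_*)=0$, so $h_{T_*}$ is a barrier with $2\beta'=T_*F$. Consequently
\begin{equation}
T_*=\inf_\beta\ \sup_{0<\tau<1}\frac{2\beta'}{F(\tau,\beta)}, \label{Tinf}
\end{equation}
which is the counterpart of the minimax formula of Ref.~\cite{HR}.

Let $T>T_*$ and take $\beta=h_{T_*}$. Then $2\beta'<TF$ on $(0,1)$. The ray that meets $\beta$ at $\tau=1/2$ lies strictly above it on $(1/2,1]$, and so comes from $\mathcal I^-$. It lies below $\beta$ on $(0,1/2)$, and so is exposed.

Finally, compare two admissible profiles with the same $m$ and with $|\tilde q|\ge|q|$. Then $\tilde r_+\le r_+$ and $\tilde F\ge F$. The critical horizon of the first profile is a barrier for the second, and Eq.~\eqref{Tinf} gives $\tilde T_*\le T_*$. Together with Section II\,C, this proves our main result.

\begin{result}\label{res:main}
For every admissible profile, the final horizon radius is the convex function \eqref{R}, and Eqs.~\eqref{Tsup} and \eqref{Tinf} give the same critical lifetime $T_*$.
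\begin{enumerate}
\item[(a)] If $T<T_*$, the endpoint is censored. The exterior is globally hyperbolic and satisfies $\mathcal K\le48/R^4$.
\item[(b)] If $T>T_*$, an open family of rays from $\mathcal I^-$ ends at finite affine parameter with unbounded curvature. The exterior is not globally hyperbolic.
\item[(c)] Increasing $|q|$ at fixed mass profile never increases $T_*$.
\end{enumerate}
\end{result}

The dominant energy condition holds throughout the exterior in both (a) and (b). At $T=T_*$ the endpoint can be either exposed or censored, as Section IV\,C shows.

\subsection{Explicit evaporation laws}

The constant trial curve $\rho=r_+(1)$ has $W=F(\tau,r_+(1))$. It gives, for any admissible profile,
\begin{equation}
T_*\ge \frac{2r_+(1)}{\int_0^1F(\tau,r_+(1))\,d\tau}.
\end{equation}
For $q=0$, take $\rho=2m+2(M-m)/p$ with $p\ge1$. Then $W=(1-m/M)^p$. Using $m$ as the integration variable gives $A=2M(3p-1)/(p(p+1))$. A neutral endpoint is therefore censored whenever
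\begin{equation}
\int_{-T}^0\Big(1-\frac mM\Big)^pdu<\frac{4M(3p-1)}{p(p+1)}\qquad\text{for some }p\ge1. \label{ptest}
\end{equation}
Already $p=1$ strengthens the condition $T<4M$ of Ref.~\cite{CN}.

To express the dependence on charge, for $0\le\eta\le1$ define
\begin{equation}
\varphi(y)=1-2y+\eta^2y^2,\qquad\Lambda(y)=\tfrac12y\varphi(y),\qquad b=\sqrt{4-3\eta^2}.
\end{equation}
On $[0,1]$, the function $\varphi$ decreases. The function $\Lambda$ increases up to $y_0=1/(2+b)$ and then decreases, with $\Lambda''(y_0)=-b$. Its maximum is
\begin{equation}
\lambda(\eta)=\frac{1+b}{3(2+b)^2},\qquad\lambda(0)=\frac1{16},\qquad\lambda(1)=\frac2{27}.
\end{equation}
This is the known threshold for linear mass and charge \cite{GKB,GMKB}. It also bounds $T_*$ for nonlinear profiles.

Suppose that $|q|\ge\eta m$ throughout and $S<\infty$. The line $\beta=S\tau/y_0$ satisfies $\beta\ge3m$, so it is a barrier. On it $m/\beta\le y_0$, and hence $F\ge\varphi(y_0)$. Equation \eqref{Tinf} gives $T_*\le S/\lambda$. On the other hand, if $T_*$ is finite, then $F\le1$ implies $r_+\le h_{T_*}\le T_*\tau/2$. Thus
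\begin{equation}
2S\le2\sup_\tau\frac{r_+}{\tau}\le T_*\le\frac S{\lambda(\eta)}. \label{two}
\end{equation}
Since $\eta=0$ is always allowed, $T_*$ is infinite exactly when $m/\tau$ is unbounded. A Hawking-type law $m\propto\tau^{1/3}$ is therefore censored for every lifetime and every admissible charge. Any profile with bounded $m'$ is exposed if it is run slowly enough.

Next suppose that $\liminf m/\tau\ge a>0$ and $\limsup|q|/m\le\eta$ as $\tau\to0$, and that $T_*$ is finite. Put $\bar x=\limsup h_{T_*}/\tau$, which lies in $[a,T_*/2]$, and let $y=a/\bar x$. Along the horizon $y-o(1)\le m/r\le1$, so $\limsup F\le\varphi(y)$. Integrating Eq.~\eqref{ray} gives $\bar x\le T_*\varphi(y)/2$, that is, $a\le T_*\Lambda(y)$. Hence
\begin{equation}
T_*\ge T_0\equiv a/\lambda(\eta). \label{T0}
\end{equation}
In particular, $T_*=m'(0)/\lambda(\eta)$ whenever $q=\eta m$ and $m\le m'(0)\tau$. This covers all concave mass profiles with a constant charge-to-mass ratio.

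\section{Horizon dynamics near the critical lifetime}

In this section we assume that, as $\tau\to0$,
\begin{equation}
m=a\tau+O(\tau^{1+\delta}),\qquad q^2=\eta^2a^2\tau^2+O(\tau^{2+\delta}), \label{asym}
\end{equation}
with $a\ge0$, $0\le\eta\le1$ and $\delta>0$. Then $T_0\le T_*<\infty$.

The cases $T_*=T_0$ and $T_*>T_0$ correspond to pulled and pushed fronts \cite{Stokes}. The two scaling laws derived below parallel the response of such fronts to a cutoff \cite{BrD,KNS}. As in critical collapse \cite{KHA}, the power-law exponent will be the reciprocal of a growth rate about a self-similar solution.

\subsection{Rays near the endpoint}

Fix a positive $T_1\ge T_0$ and write $T=(1-\epsilon)T_1$ with $0\le\epsilon<1$. In the variables $t=\ln\tau$ and $x=r/\tau$, Eq.~\eqref{ray} reads
\begin{equation}
\dot x=(1-\epsilon)H(t,x)-x,\qquad H=\tfrac12T_1F(\tau,\tau x), \label{xeq}
\end{equation}
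where a dot denotes $d/dt$. For $x$ bounded away from zero, $H$ and its $x$-derivatives agree with those of $\frac12T_1\varphi(a/x)$ up to $O(e^{\delta t})$.

Put $G(x)=\frac12T_1\varphi(a/x)-x$, and let $y_1\in[0,y_0]$ solve $\Lambda(y_1)=a/T_1$. The largest zero of $G$ is $x_1=T_1\varphi(y_1)/2$, which satisfies $x_1y_1=a$. We have $G<0$ for $x>x_1$, and
\begin{equation}
\kappa\equiv-G_x(x_1)=\frac{1-4y_1+3\eta^2y_1^2}{1-2y_1+\eta^2y_1^2}. \label{kappa}
\end{equation}
If $T_1>T_0$, then $\kappa>0$. If $T_1=T_0$, then $y_1=y_0$ and $\kappa=0$, and the coefficient $\nu\equiv-G_{xx}(x_1)/2$ satisfies
\begin{equation}
x_1\nu=\frac{by_0^2}{2\lambda}=\frac{3b}{2(1+b)}. \label{nu}
\end{equation}

For $\epsilon=0$ there is a solution $X=x_1+O(e^{\delta t})$. To construct it, note that
\[
\dot x=-\kappa(x-x_1)+O\big((x-x_1)^2\big)+O(e^{\delta t}).
\]
For $C$ large and $t$ sufficiently negative, solutions cannot leave the funnel $|x-x_1|\le Ce^{\delta t}$ as $t$ increases. Take solutions with $x(t_j)=x_1$, where $t_j\to-\infty$. A subsequence converges to the required $X$.

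Fix any such $X$. The function $P=H_x(t,X)-1+\kappa$ is $O(e^{\delta t})$, so we may define $\xi=(x-X)\exp(-\int_{-\infty}^tP)$. Taylor's formula turns Eq.~\eqref{xeq} into
\begin{equation}
-\dot\xi=\kappa\xi+\epsilon\,\alpha_0(t,\xi)+\alpha_2(t,\xi)\,\xi^2, \label{nf}
\end{equation}
where $\alpha_0\to x_1$ and $\alpha_2\to\nu$ as $(t,\xi)\to(-\infty,0)$. We use this equation in the strip $|\xi|\le d$, $t\le t_0$. We first choose $d$ small and then $t_0$ sufficiently negative. In particular, $\pm\xi\ge d$ then implies $\pm(x-x_1)>d/2$.

Suppose that a ray, followed towards decreasing $t$, has $\xi\ge d$ at some $t_e\le t_0$. In the region $x\ge x_1+d/2$, $t\le t_0$, we have $\dot x\le-cx$ with $c>0$ independent of $\epsilon$. So $x(t)\ge x_1e^{c(t_e-t)}$ for $t\le t_e$. The rate $d\ln r/dt=(1-\epsilon)H/x$ therefore has a uniformly bounded integral over $t\le t_e$, and $r(0)>0$. If $\xi(t_e)=d$, we obtain
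\begin{equation}
\ln r(0)=t_e+O(1), \label{exit}
\end{equation}
uniformly in $\epsilon$.

For $\epsilon=0$, the right side of Eq.~\eqref{nf} is positive on $0<\xi\le d$, and is bounded away from zero on each interval $[\xi_0,d]$ with $\xi_0>0$. Every ray above $X$ therefore reaches $\xi\ge d$ and has $r(0)>0$. Thus $r=\tau X$ is the \emph{outermost ray that reaches the endpoint}.

\subsection{Scaling of the final radius}

Now take $T_1=T_*$. Since $R(T_*)=0$, the critical horizon has either $\xi\equiv0$ or $\xi<0$. In the first case, all rays from $\mathcal I^-$ lie above $X$, and the endpoint is censored at $T_*$. In the second case, nearby rays from $\mathcal I^-$ lie below $X$, and the endpoint is exposed.

When $\xi\equiv0$, the horizon for small $\epsilon>0$ satisfies
\begin{equation}
0\le\xi(t_0)\le C\epsilon. \label{entry}
\end{equation}
The lower bound is the inequality $h_T\ge h_{T_*}$, which follows by comparison from $2h_T'\le T_*F(\tau,h_T)$. The upper bound is Lipschitz dependence on $T$ over the interval $[e^{t_0},1]$.

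\emph{The case $T_*>T_0$.} Here $\kappa>0$, and we first exclude $\xi<0$. By Eq.~\eqref{nf}, such a horizon would reach $x<x_1-d/2$ at some $t\le t_0$. By continuity, so would the horizon for small $\epsilon>0$. On the line $x=x_1-d/2$ we have $G>0$, so $\dot x>0$ there for $t\le t_0$ and small $\epsilon$. The perturbed horizon would remain below this line as $t\to-\infty$. This gives $R=0$ at some $T<T_*$, a contradiction.

So Eq.~\eqref{entry} applies. For $0\le\xi\le d$, the right side of Eq.~\eqref{nf} lies between $\kappa\xi+c_-\epsilon-C\xi^2$ and $\kappa\xi+c_+\epsilon+C\xi^2$, with $c_\pm>0$. For $d$ small, dropping the quadratic term changes the reciprocal of either bound by a bounded amount. The time taken to reach $\xi=d$ is therefore
\[
t_0-t_e=\kappa^{-1}\ln(1/\epsilon)+O(1).
\]

\emph{The case $T_*=T_0$.} Here $a>0$ and $\kappa=0$. Given $\theta>0$, choose the strip so that the right side of Eq.~\eqref{nf} lies within a factor $1\pm\theta$ of $\epsilon x_1+\nu\xi^2$. Up to the reciprocal factors, $t_0-t_e$ equals
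\begin{equation}
\int_{\xi(t_0)}^d\frac{d\xi}{\epsilon x_1+\nu\xi^2}
=\frac1{\sqrt{\epsilon x_1\nu}}\left[\arctan\Big(\xi\sqrt{\frac{\nu}{\epsilon x_1}}\Big)\right]_{\xi(t_0)}^d .
\end{equation}
If the endpoint is censored at $T_*$, Eq.~\eqref{entry} shows that the bracket tends to $\pi/2$.

If it is exposed, the critical horizon satisfies $0.9a\le m/\tau\le x<X$ for small $\tau$. Since $G<0$ on $[0.9a,x_1)$, it follows that $x\to x_1$ as $t\to-\infty$. We may then lower $t_0$ so that $-d<\xi(t_0)<0$ at $\epsilon=0$. For small $\epsilon$, the value $\xi(t_0)$ stays negative and bounded away from zero, and the bracket tends to $\pi$.

Using Eqs.~\eqref{nu} and \eqref{exit}, and letting $\theta\to0$, we reach the following conclusion.

\begin{result}\label{res:scaling}
Let an admissible profile satisfy Eq.~\eqref{asym}, and let $\epsilon=1-T/T_*\to0^+$.
\begin{enumerate}
\item[(a)] If $T_*>T_0$, the endpoint is censored at $T_*$, and
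\begin{equation}
C^{-1}\epsilon^{1/\kappa}\le R\le C\epsilon^{1/\kappa}
\end{equation}
for some constant $C$. Here $\kappa$ is given by Eq.~\eqref{kappa} with $\Lambda(y_1)=a/T_*$.
\item[(b)] If $T_*=T_0$, then
\begin{equation}
\sqrt\epsilon\,\ln R\longrightarrow-n\pi\sqrt{\frac{1+b}{6b}},
\end{equation}
where $n=2$ if the endpoint is exposed at $T_*$ and $n=1$ if it is censored.
\end{enumerate}
\end{result}

When $a>0$, both $m$ and $r$ are comparable to $R$ on the horizon at $t=t_e$. By Eq.~\eqref{K}, the supremum of $\mathcal K$ over the exterior is then comparable to $R^{-4}$. Result~\ref{res:scaling} thus also gives the rate at which the exterior curvature diverges.

\subsection{Exactly solvable models}

All three regimes occur. For $0<k\le1$, consider the neutral profile
\begin{equation}
m=M\tau(2-\tau)(1-k+k\tau),\qquad q=0,
\end{equation}
which has $a=2M(1-k)$ and $T_0=32M(1-k)$. At $T=8M/k$ the horizon is $h=2M\tau(2-\tau)$, since $F=k(1-\tau)$ on this curve. Along it, $m/h\to(1-k)/2$.

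For $k\ge1/2$ this limit is at most $y_0=1/4$, so $h/\tau=x_1+O(\tau)$. By Section IV\,A, the horizon is then the outermost ray that reaches the endpoint. Thus $R=0$ while the endpoint is censored, and Result~\ref{res:main} forces $T=T_*$.

For $k<1/2$, the barrier $\beta=4M(1-k)\tau(2-\tau)$ has $F\ge(1-\tau)/2$. Hence $2\beta'\le T_0F$, and also $\beta(1)>2M$. The endpoint is exposed at $T_0$, and Eq.~\eqref{T0} gives $T_*=T_0$. Altogether,
\begin{equation}
T_*=\begin{cases}
32M(1-k), & k<1/2\quad(n=2),\\
16M, & k=1/2\quad(n=1),\\
8M/k, & k>1/2\quad\big(1/\kappa=k/(2k-1)\big).
\end{cases}
\end{equation}
For $k=1$, the bounds of Ref.~\cite{Wheeler} give $4M\le T_*\le16M$. The test \eqref{ptest} with $p=2$ gives $T_*\ge700M/93>7.5M$, and the exact value is $8M$.

The extremal profile
\begin{equation}
m=q=M\big[1-(1-\tau)^3\big](1-k+k\tau)
\end{equation}
has $T_0=81M(1-k)/2$ and is treated in the same way. At $T=6M/k^2$ the horizon is $h=M[1-(1-\tau)^3]$, on which $F=k^2(1-\tau)^2$ and $m/h\to1-k$. This limit is at most $y_0=1/3$ when $k\ge2/3$. For $k<2/3$, the barrier $\beta=3(1-k)h$ has $F\ge\frac49(1-\tau)^2$, so $2\beta'\le T_0F$, and $\beta(1)>M$. Therefore
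\begin{equation}
T_*=\begin{cases}
81M(1-k)/2, & k<2/3\quad(n=2),\\
27M/2, & k=2/3\quad(n=1),\\
6M/k^2, & k>2/3\quad\big(1/\kappa=k/(3k-2)\big).
\end{cases}
\end{equation}

\section{End of the evaporation with excess charge}

Write $w=-u$, and define the final mean luminosity by $L_0=\liminf_{w\to0}m/w$. By Eq.~\eqref{T0}, an exposed endpoint has $L_0\le1/16$ without charge, and $L_0\le2/27$ for any admissible charge.

A hole that sheds mass faster than charge may, however, reach $|q|>m$. The ray equation alone then gives no local bound. For $m=Lw$ and $q=\eta m$ with $\eta\ne0$, the equation $\Lambda(y)=L$ has a positive root for every $L>0$, and $r=m/y$ is a ray that reaches the endpoint. Such self-similar singularities were studied in Ref.~\cite{LZ}. We show that the energy condition restores a bound, with no assumption of self-similarity.

Keep the initial Reissner-Nordstr\"om white hole, the regularity of $m$ and $q$, and $m(0)=q(0)=0$, but drop the other conditions on the profile. Suppose that a ray from $\mathcal I^-$ reaches the endpoint, and that the null energy condition $rm_w\ge qq_w$ holds along it. On this ray $2r_w=F$, and
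\[
\frac{d(rF)}{dw}=\frac F2\Big(1-\frac{q^2}{r^2}\Big)-2\Big(m_w-\frac{qq_w}{r}\Big)\le\frac{rF}{2r}\Big(1-\frac{q^2}{r^2}\Big).
\]
If $F\le0$ at some $w$, then $F\le0$ at all larger $w$, which contradicts $F>0$ at $w=T$. So $r$ increases with $w$.

Integrating $(q^2)_w\le2rm_w$ by parts from the endpoint gives $q^2\le2mr-2\int_0^r m\,dr$, where the integral is taken along the ray. This eliminates the charge from the ray equation:
\begin{equation}
2r_w\le1-\frac2{r^2}\int_0^r m\,dr. \label{nocharge}
\end{equation}

Let $0<L<L_0$, so that $m\ge Lw$ for small $w$. Equation \eqref{nocharge} shows that $\bar x=\limsup_{w\to0}r/w$ is at most $1/2$. For any $x>\bar x$ we have $m\ge Lr/x$ near the endpoint, and hence $2r_w\le1-L/x$. Integrating gives $2\bar x\le1-L/x$, or $L\le x(1-2\bar x)$. Letting $x\to\bar x$, we find
\[
L\le\bar x(1-2\bar x)\le\tfrac18 .
\]

The bound is attained. For $0\le w\le1$, take $m=w/8$ and $q^2=w^2/32$. Then $r=w/4$ is a ray, and $rm_w=qq_w$ on it. Hold $m$ and $q$ fixed for $1\le w\le4$. There $F\ge1-m^2/q^2=1/2$, so $r(4)\ge1$. On $4\le w\le5$, raise $m$ linearly to $1/4$ at fixed $q$, and set $T=5$. The initial white hole is then subextremal. The ray has $r(5)\ge1>r_+$, so it comes from $\mathcal I^-$, and the energy conditions hold on and outside it.

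\begin{result}\label{res:eighth}
Suppose that a ray from $\mathcal I^-$ reaches the endpoint and that the null energy condition holds along it. Then, whatever the charge profile,
\begin{equation}
\liminf_{u\to0^-}\frac{m}{|u|}\le\frac18 .
\end{equation}
The constant $1/8$ is attained.
\end{result}

\section{Conclusion}

Censorship at the end of charged white hole evaporation is decided by comparing the lifetime with a single number $T_*$, fixed by the mass and charge profiles. We have given $T_*$ exactly, both as a supremum and as an infimum, so that trial functions bound it from either side. The energy condition does not enforce censorship. Its role is to make the function $\Gamma$ monotone, from which the variational formula follows. At a fixed mass profile, charge can only enlarge the range of lifetimes with an exposed endpoint.

For asymptotically linear profiles, the horizon closes at the threshold either as a power of $T_*-T$ or with an essential singularity. Explicit neutral and extremal models realize each regime. For arbitrary charge, the energy condition limits the final mean luminosity of an exposed endpoint to $1/8$. By time reversal, all of these statements also apply to the collapse of charged or neutral null dust over a finite interval of advanced time.

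The analysis assumes spherical symmetry, purely outgoing dust in the exterior, and a prescribed evaporation law. It does not construct an interior that satisfies the energy conditions. Whether the threshold survives backscattering, rotation or quantum effects is not addressed here.

\end{document}
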